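\documentclass[a4paper,10pt]{article}
\usepackage{jcappub}
\newcommand{\rms}{\operatorname{rms}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{Resummed loop corrections to the curvature perturbation from spectator phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the primordial fluctuations induced through gravity by a spectator field that rolls off a hilltop during inflation. At one loop, the correction to the curvature spectrum is known to grow as a power of the scale factor and to diverge as the infrared cutoff is removed. We sum the leading secular terms of all orders in the self-coupling, for any tachyonic mass and a general class of $O(n)$-symmetric potentials. The growth saturates at $\zeta=-(f/\Delta)\ln|\chi|$, where $f$ is the released fraction of the energy density, $\Delta$ is the growth rate and $\chi$ is the Gaussian amplitude of the growing mode. For the classical nonlinear field equation with Gaussian data we prove this formula, keeping all gradients and topological defects, with an error that vanishes as a power of the coupling. The resummed variance and spectrum obey sharp upper bounds that involve neither the infrared cutoff nor the mean field, and the induced tensor modes are parametrically smaller. At any coupling, the energy within the horizon limits both perturbations to linear growth in the number of e-folds.}

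\begin{document}
\maketitle

\section{Introduction}

Measurements of the cosmic microwave background determine the curvature perturbation $\zeta$ precisely, and the tree-level predictions of single-field inflation fit them well \cite{Planck}. This agreement is informative only if loop corrections are under control. Weinberg showed for a wide class of theories that these grow at most as powers of $\ln a$ \cite{W1,W2}. In particular, a spectator with positive mass squared decays outside the horizon, and its effect on $\zeta$ freezes \cite{W2,SZ}.

A field that changes its vacuum during inflation behaves differently. Wu and Yokoyama \cite{WY} considered a phase with mass squared $-M^2H^2$, during which superhorizon modes grow as $a^{\Delta}$, where
\begin{equation}
\Delta=l-\tfrac32,\qquad l=\sqrt{\tfrac94+M^2}.
\end{equation}
For $M\le2$ they found a one-loop correction proportional to $M^4a^{4\Delta}\ln(k/k_0)$, with $k_0$ an infrared cutoff, which can compete with the inflaton spectrum. They stopped the growth by hand at the inflection point of the potential. They also noted that the self-coupling produces faster growth at higher orders, and left its resummation open.

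Nonlinear methods are available for related problems. The stochastic approach \cite{SY} applies to light fields. For the waterfall of hybrid inflation, the time-delay method \cite{GP} leads to the logarithm of a Gaussian field \cite{MSW,GS}, and its two-point function at zero mean was obtained by Halpern et al.\ \cite{HHJS} (see \cite{PX} for a recent comparison of the logarithmic form with a lattice). The $\delta N$ formalism converts a delay in a subdominant sector into a curvature perturbation \cite{VW,GGR}. These treatments take the field to be free up to a threshold, or take Hubble patches to evolve independently. Neither assumption holds at the zeros of the field, where the delay is infinite and defects form. Defects have been studied by simulation \cite{AY}, but we know of no derivation of the time-delay formula that controls their effect.

In this work we carry out the resummation and supply that control. The logarithmic form is the one anticipated by the time-delay method. The new results are its identification with the sum of the loop series, its proof from the nonlinear field equation, a growth bound valid at any coupling, and sharp ceilings on the resulting correlations. The main tool is the observation that $\zeta$ at a point is sourced by averages over the horizon volume of that point, in which a positive energy can only decrease.

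In section \ref{sec:source} we express the induced perturbations through the nonlinear spectator field and derive the growth bound. Section \ref{sec:model} describes the transition, and section \ref{sec:resum} contains the resummation and the correlation functions. We discuss the range of validity in section \ref{sec:valid} and conclude in section \ref{sec:concl}. The appendices give the perturbation equations and the error estimates.

\section{Corrections from nonlinear spectator fields}\label{sec:source}

Consider an inflaton $\phi$ and $n$ real spectators $\sigma$ that interact with it only through gravity,
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{M_p^2}{2}R-\frac12(\partial\phi)^2-V_0(\phi)-\frac12|\partial\sigma|^2-V(\sigma)\right],\qquad V\ge0 .
\end{equation}
We work at leading order in slow roll and at first order in the spectator stress tensor, without expanding in $\sigma$. We set $H=1$, so that $a=e^t$ and $t$ counts e-folds. The spectator then obeys
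\begin{equation}\label{eq:kg}
\cD\sigma+V'(\sigma)=0,\qquad \cD\equiv\partial_t^2+3\partial_t-e^{-2t}\nabla^2 .
\end{equation}
At this order the vacuum fluctuations of $\phi$ do not act on $\sigma$, and their spectrum simply adds to the induced one. This keeps the cut-in-the-middle arrangement of the gravitational vertices, which was found to dominate in \cite{WY}.

\paragraph{The gravitational source.}
Let $\zeta=-\delta\phi/\dot\phi$ in the flat slicing, and let $h_{ij}$ be the tensor perturbation. Solving the constraints gives (appendix \ref{app:eq}; see \cite{Barnaby} for the analogue with gauge fields)
\begin{equation}\label{eq:master}
M_p^2\,\cD\zeta=V+\tfrac12P_{ij}A_{ij},\qquad M_p^2\,\cD h_{ij}=2A_{ij}^{TT},\qquad A_{ij}\equiv a^{-2}\partial_i\sigma\cdot\partial_j\sigma ,
\end{equation}
where $P_{ij}=\delta_{ij}-\hat k_i\hat k_j$. With $x=k/a$ and $W(x)=3j_1(x)/x$, the recurrences for spherical Bessel functions give
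\begin{equation}
\frac{d}{dt}\left[j_0(x)\zeta_\bk+\tfrac13W(x)\dot\zeta_\bk\right]=\tfrac13W(x)\,(\cD\zeta)_\bk .
\end{equation}
The bracket is the amplitude of the constant mode, that is, the value at which $\zeta_\bk$ freezes if the source is removed. From now on $\zeta$ and $h_{ij}$ denote these amplitudes, as induced between $t=0$ and a time $T$ such as the end of inflation.

The function $W$ is the Fourier transform of a top hat. Writing $[X]_t(\bx)$ for the average of $X(t,\bx+\mathbf y)$ over the horizon ball $|\mathbf y|\le e^{-t}$, we obtain
\begin{equation}\label{eq:zeta}
\zeta=\frac1{3M_p^2}\int_0^Tdt\left([V]_t+\tfrac12P_{ij}[A_{ij}]_t\right),\qquad
h_{ij}=\frac2{3M_p^2}\int_0^Tdt\,[A_{ij}]_t^{TT}.
\end{equation}

For a statistically homogeneous field $X$, let $\rms(X)^2$ be the total power in modes with $\bk\ne0$. This ignores additive constants and is at most $\langle|X|^2\rangle$. Projecting mode by mode, a symmetric tensor satisfies
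\begin{equation}\label{eq:proj}
\rms(P_{ij}B_{ij})\le\sqrt2\,\langle B_{ij}B_{ij}\rangle^{1/2},\qquad \rms(B^{TT})\le\langle B_{ij}B_{ij}\rangle^{1/2}.
\end{equation}

\paragraph{The energy bound.}
Let $\sigma$ be a classical solution of \eqref{eq:kg} with homogeneous random data, and let $\rho=\frac12|\dot\sigma|^2+\frac12A_{ii}+V$. The horizon balls around $\bx$ fill the static patch of that point. The associated Killing energy \cite{AD}, per unit volume, is
\begin{equation}
E(t,\bx)=\left[\rho-\dot\sigma\cdot y_i\partial_i\sigma\right]_t .
\end{equation}
Its integrand lies between $0$ and $2\rho$, because $|\mathbf y|\le1/a$. The conservation laws \eqref{eq:cons} give
\begin{equation}\label{eq:mono}
\dot E=-3\,\overline{|\dot\sigma-y_i\partial_i\sigma|^2}\le0,
\end{equation}
where the bar is an average over the horizon.

This energy degenerates at the horizon, but neighbouring patches make up for it. Integrate $E(t,\bx')$ over $|\bx'-\bx|\le2e^{-t}$, and keep only the contributions of points in the horizon ball of $\bx$. Each such point is seen from all directions, so the term odd in $\mathbf y$ cancels. The volume ratio of the two balls is $8$, and therefore
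\begin{equation}\label{eq:cover}
[\rho]_t(\bx)\le8\,\big(\text{average of }E(t,\bx')\text{ over }|\bx'-\bx|\le2e^{-t}\big).
\end{equation}
By \eqref{eq:mono} and homogeneity, $\langle[\rho]_t^2\rangle\le64\langle E(0)^2\rangle$ at all times.

The scalar source in \eqref{eq:master} is $P_{ij}B_{ij}$ with $B_{ij}=\frac12(A_{ij}+V\delta_{ij})$. The Frobenius norms of $B$ and $A$ are at most $\rho$ and $2\rho$. Equations \eqref{eq:zeta} and \eqref{eq:proj} then give
\begin{equation}\label{eq:linear}
\rms(\zeta)\le8\sqrt2\,\mathcal F\,T,\qquad \rms(h)\le32\,\mathcal F\,T,\qquad \mathcal F\equiv\frac{\langle E(0)^2\rangle^{1/2}}{3M_p^2}.
\end{equation}
Here $\mathcal F$ measures the initial energy fraction of the spectator. The bound holds for any $V\ge0$ and any coupling. Thus, although each loop order grows as a power of $a$, the classical nonlinear solution grows at most as $\ln a$, in line with Weinberg's theorem. The linear rate is attained when large domains sit in minima of different heights, since causality keeps their interiors there.

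\section{Symmetry breaking during inflation}\label{sec:model}

We now take
\begin{equation}
V(\sigma)=v^2U(s),\qquad s=\sigma/v,\qquad \varepsilon\equiv\frac Hv,\qquad f\equiv\frac{V(0)}{3M_p^2H^2}.
\end{equation}
The function $U\ge0$ is smooth and $O(n)$-symmetric, with
\begin{equation}
U=U_0-\tfrac12M^2|s|^2+O(|s|^4),\qquad M>0 .
\end{equation}
Apart from $s=0$, its only critical points are at $|s|=1$, where $U=0$ and the radial second derivative is positive. We also assume $U\to\infty$ at large $|s|$ and $|U''|\le C(1+|s|^2)$, so that smooth solutions of \eqref{eq:kg} exist globally \cite{Jorgens}. The basic example is $V=\frac\lambda4(|\sigma|^2-v^2)^2$, for which $U_0=M^2/4$ and $\lambda=M^2\varepsilon^2$. Weak coupling means $\varepsilon\to0$ at fixed $U$.

The potential takes this form at $t=0$, and the earlier history enters through a Gaussian state at that time. Ref.~\cite{WY} motivates the transition with a potential that is flat or linear for $\sigma<0$. Its loop, however, is computed with a mass switched on uniformly in space, which is the situation described here.

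\paragraph{The growing mode.}
The free field $\varphi$ obeys $(\cD-M^2)\varphi=0$, and $\Delta(\Delta+3)=M^2$. Define
\begin{equation}
\chi(\bx)=\lim_{t\to\infty}e^{-\Delta t}\varphi(t,\bx).
\end{equation}
The Wronskian of $\varphi_k$ with the decaying solution $e^{-3t/2}J_l(ke^{-t})$ gives
\begin{equation}
\chi_k=\frac{\Gamma(l)}2\Big(\frac2k\Big)^l\left[\mathcal A\,\varphi_k(0)+J_l(k)\dot\varphi_k(0)\right],\qquad \mathcal A=kJ_{l-1}(k)-\Delta J_l(k).
\end{equation}
If the field was massless and in the Bunch--Davies state for $t<0$, as in \cite{WY}, each component has the spectrum
\begin{equation}\label{eq:Pchi}
\cP_\chi(k)=\frac{\Gamma(l)^2}{16\pi^2}\Big(\frac2k\Big)^{2l}\left[(\mathcal A-k^2J_l)^2+k^2\mathcal A^2\right].
\end{equation}
For $k\ll1$ this tends to $\cP_0=(2l+3)^2/(8\pi l)^2$, in agreement with the amplitude factor $4/5$ found in \cite{WY} at $l=5/2$. For $k\gg1$ it falls as $k^{-2\Delta}$. The variance of $\chi$ is thus finite in the ultraviolet and needs only the infrared cutoff $k_0$. We allow a homogeneous mean $\bar\chi$ and write
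\begin{equation}
\langle\delta\chi_a(\bx)\delta\chi_b(\bx+\mathbf r)\rangle=\delta_{ab}G(r),\qquad G_0=G(0).
\end{equation}

\paragraph{The homogeneous orbit.}
Let $\Sigma(t)$ be the radial solution that leaves the hilltop,
\begin{equation}\label{eq:orbit}
\ddot\Sigma+3\dot\Sigma+U'(\Sigma)=0,\qquad \Sigma=e^{\Delta t}+O(e^{3\Delta t})\quad(t\to-\infty).
\end{equation}
Its energy decreases from $U_0$, so it cannot return to the origin and must tend to the minimum. The minimum is nondegenerate, so $|\Sigma-1|+|\dot\Sigma|\le Ce^{-\beta t}$ for some $\beta>0$ and all $t\ge0$. We define the local transition time and the accumulated release of potential energy by
\begin{equation}\label{eq:Phi}
\tau(\bx)=-\frac1\Delta\ln\big(\varepsilon|\chi(\bx)|\big),\qquad
\Phi(u)=\int_{-\infty}^udu'\left[1-\frac{U(\Sigma(u'))}{U_0}\right].
\end{equation}
A typical point makes the transition at $t_*=\Delta^{-1}\ln(1/\varepsilon)$.

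\section{Resummed corrections}\label{sec:resum}

\subsection{Leading secular terms}\label{sec:secular}

We first identify the fastest growing term at each order of the quantum expansion, adapting the method used for infrared logarithms in \cite{TW}. Iterating the Heisenberg equation \eqref{eq:kg} with the retarded Green function expresses $s$ as a sum of trees whose leaves are free fields $\varepsilon\varphi$ \cite{Musso}.

At late times each leaf is $\varepsilon e^{\Delta t}\chi$ plus terms with a lower power of $a$. The operators $\chi(\bx)$ commute with one another, because the commutator of $\chi_\bk$ and $\chi_{-\bk}$ is $|\chi_k|^2-|\chi_k|^2$. A vertex fed by $2j+1\ge3$ leaves grows as $e^{(2j+1)\Delta t}$, faster than the free field. Its time integral is therefore dominated by the upper limit, where the comoving support of the Green function shrinks to a point. Gradients, commutators and renormalized short-distance contractions all lower the power of $a$ at a given order in $\varepsilon$.

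The leading term of each order is thus a monomial in $\varepsilon e^{\Delta t}\chi(\bx)$, with a coefficient fixed by the homogeneous equation. These monomials form the Taylor series of $\hat\chi\,\Sigma(t-\tau)$, where $\hat\chi=\chi/|\chi|$. Inserting this into \eqref{eq:zeta} and dropping a constant gives
\begin{equation}\label{eq:sum}
\zeta(\bx)=-f\,\Phi\big(T-\tau(\bx)\big).
\end{equation}

For the quartic potential, $\Sigma=\sum_jc_je^{(2j+1)\Delta t}$ with $c_0=1$ and
\begin{equation}
c_j=-\frac{\Delta+3}{2j\,[(2j+2)\Delta+3]}\sum_{p+q+r=j-1}c_pc_qc_r .
\end{equation}
In terms of $Y=\varepsilon|\chi|e^{\Delta T}$, the first two orders are
\begin{equation}
\zeta=-\frac f\Delta\left[Y^2-\frac{3(2\Delta+3)}{4(4\Delta+3)}Y^4+\dots\right].
\end{equation}
For $n=1$ and $\bar\chi=0$, Wick's theorem gives the connected two-point function
\begin{equation}\label{eq:twoloop}
\xi(r)=\frac{2f^2}{\Delta^2}\frac{G(r)^2}{G_0^2}\,z^2\left[1-\frac{9(2\Delta+3)}{4\Delta+3}\,z+\dots\right],\qquad z=\frac{\langle\varphi^2(T)\rangle}{v^2}.
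\end{equation}
The first term corresponds to the spectrum
\begin{equation}\label{eq:oneloop}
\cP_\zeta^{\text{1-loop}}\simeq\frac{M^4\cP_0^2}{36\Delta^2M_p^4}\,e^{4\Delta T}\ln\frac k{k_0},
\end{equation}
which reproduces the power-law growth and the infrared logarithm of \cite{WY}. The tachyonic phase ends near $z=1/3$. There the two-loop term in \eqref{eq:twoloop} exceeds the one-loop term for every mass, so the series cannot be truncated.

\subsection{Evolution through the transition}

Summing leading terms does not show that the omitted ones stay small once $z\gtrsim1$. For $n\le3$, for instance, the field generally contains defects, whose cores never leave the hilltop. We therefore turn to the classical evolution of Gaussian data, the standard nonlinear description of strongly amplified modes \cite{MS,AY}. It has the same leading secular terms, and we can treat it without further approximation.

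Let $U$ be as in section \ref{sec:model}. Let $(\sigma,\dot\sigma)$ at $t=0$ be a homogeneous Gaussian field that is independent of $v$, has finite variance, and has no power above a comoving cutoff $\Lambda$. Assume that $\chi(\bx)$ has a nondegenerate covariance. Let $\sigma$ be the exact solution of \eqref{eq:kg}, and fix
\begin{equation}\label{eq:theta}
0<\theta<\frac{\min(n,2)}{1+2\Delta}.
\end{equation}
Then, for all sufficiently small $\varepsilon$ and all $T\ge0$, the perturbations \eqref{eq:zeta} satisfy
\begin{equation}\label{eq:main}
\boxed{\ \rms\big(\zeta+f\,\Phi(T-\tau)\big)+\rms(h)\le C f\,(1+T)\,\varepsilon^\theta\ }
\end{equation}
with $C$ independent of $\varepsilon$ and $T$. There is no restriction on $M$.

The proof is given in appendix \ref{app:proof}. It follows the linear evolution until the field is nearly uniform across a horizon ball. Unless $|\chi(\bx)|$ is very small, the field in that ball then tracks the orbit \eqref{eq:orbit} down to the minimum, and \eqref{eq:mono} keeps its energy small afterwards. The remaining points, which include the defects, are rare, and \eqref{eq:cover} bounds their effect whatever the field does there.

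We can now pass to late times. By \eqref{eq:Phi} there is a constant $u_0$ such that
\begin{equation}
0\le\Phi(u)-u+u_0=\int_u^\infty du'\,\frac{U(\Sigma(u'))}{U_0}\le Ce^{-\kappa u}
\end{equation}
for all real $u$ and any fixed $0<\kappa\le2\beta$. At $u=T-\tau$ the right side is $Ce^{-\kappa(T-t_*)}|\chi|^{-\kappa/\Delta}$, which has a finite second moment if $\kappa<n\Delta/2$. For such $\kappa$, \eqref{eq:main} gives
\begin{equation}\label{eq:final}
\rms\Big(\zeta+\frac f\Delta\ln|\chi|\Big)\le Cf\left[(1+T)\,\varepsilon^\theta+e^{-\kappa(T-t_*)}\right].
\end{equation}
If $T$ is any fixed multiple of $t_*$ greater than one, both errors vanish as powers of $\varepsilon$. The secular growth therefore ends at
\begin{equation}\label{eq:log}
\zeta=-\frac f\Delta\ln|\chi|+\text{const}.
\end{equation}
The shape of the potential between the hilltop and the minimum has dropped out.

The cutoff $\Lambda$ can now be removed. By \eqref{eq:Pchi}, $\chi$ converges in mean square as $\Lambda\to\infty$. So does $\ln|\chi|$, since its fourth moment stays bounded.

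\subsection{Correlations of the curvature perturbation}

We now evaluate the correlations of \eqref{eq:log} for an arbitrary mean $\bar\chi$.

\paragraph{The variance.}
Let $Z$ be a standard Gaussian vector in $\mathbb R^n$. For small $p$, define $w(m)=\langle|\mathbf m+Z|^p\rangle$ with $m=|\mathbf m|$. The function
\begin{equation}
\langle|\mathbf m+\sqrt SZ|^p\rangle=S^{p/2}w(m/\sqrt S)
\end{equation}
solves the heat equation $\partial_S=\frac12\nabla_{\mathbf m}^2$. Hence
\begin{equation}
w''+\Big(m+\frac{n-1}m\Big)w'=p\,w .
\end{equation}
Expand $w'/w=p\,g_1+p^2g_2+\dots$. Then $g_1$ and $2g_2$ are the $m$-derivatives of the mean and the variance of $\ln|\mathbf m+Z|$. They vanish at $m=0$ and obey
\begin{equation}\label{eq:riccati}
\Big(\partial_m+m+\frac{n-1}m\Big)g_1=1,\qquad \Big(\partial_m+m+\frac{n-1}m\Big)g_2=-g_1^2 .
\end{equation}
With the integrating factor $m^{n-1}e^{m^2/2}$ we find
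\begin{equation}
g_1(m)=m^{1-n}e^{-m^2/2}\int_0^mdx\,x^{n-1}e^{x^2/2},
\end{equation}
and $g_2<0$ for $m>0$. The variance therefore decreases strictly with $m=|\bar\chi|/\sqrt{G_0}$. At $m=0$ it follows from $w(0)=2^{p/2}\Gamma(\frac{n+p}2)/\Gamma(\frac n2)$, and we obtain
\begin{equation}\label{eq:var}
\rms(\zeta)^2\le\frac{\psi'(n/2)}4\,\frac{f^2}{\Delta^2},
\end{equation}
where $\psi'$ is the trigamma function. Equality holds exactly when $\bar\chi=0$. For one field the coefficient is $\pi^2/8$. Neither the initial spectrum nor $k_0$ appears in this bound.

\paragraph{The spectrum.}
Write $\xi(r)=(f/\Delta)^2\,\Xi(G(r))$, so that $\Xi(0)=0$. For $0\le G<G_0$, put $S=G_0-G$. The values of $\chi$ at the two points can be represented as $\bar\chi+\sqrt GZ+\sqrt SZ_{1,2}$, with $Z,Z_1,Z_2$ independent. With $F_S(\mathbf m)=\langle\ln|\mathbf m+\sqrt SZ_1|\rangle$, this gives
\begin{equation}
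\Xi(G)=\big\langle F_S(\bar\chi+\sqrt GZ)^2\big\rangle-\text{const}.
\end{equation}
Differentiating at fixed $G_0$ and using the heat equation for both Gaussian averages, as in Price's theorem \cite{Price}, yields $\langle\frac12\nabla^2F_S^2-F_S\nabla^2F_S\rangle=\langle|\nabla F_S|^2\rangle$. Therefore
\begin{equation}\label{eq:Xi}
\Xi'(G)=\frac1S\left\langle g_1^2\Big(\frac{|\bar\chi+\sqrt GZ|}{\sqrt S}\Big)\right\rangle .
\end{equation}
For $|\bar\chi|^2\gg G_0$ we have $g_1\simeq1/m$, and \eqref{eq:Xi} reduces to the tree-level form $\Xi\simeq G/|\bar\chi|^2$. For $\bar\chi=0$, $\Xi$ is the time-delay correlator of \cite{HHJS}, which equals $\frac12\arcsin^2(G/G_0)$ when $n=1$.

We measure the power at separation $r$ by
\begin{equation}
\widetilde\cP_\zeta(r)\equiv-r\,\xi'(r)=\int\frac{dk}k\,\cP_\zeta(k)\,kr\,j_1(kr).
\end{equation}
The window has unit integral, so $\widetilde\cP_\zeta(r)\simeq\cP_\zeta(1/r)$ for a slowly varying spectrum. Wherever $G(r)\ge0$, \eqref{eq:Xi} implies
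\begin{equation}\label{eq:ceiling}
|\widetilde\cP_\zeta(r)|\le b_n\frac{f^2}{\Delta^2}\left|\frac{d\ln S(r)}{d\ln r}\right|,\qquad b_n\equiv\max_mg_1(m)^2,
\end{equation}
where
\begin{equation}
S(r)=\int\frac{dk}k\,\cP_\chi(k)\,[1-j_0(kr)].
\end{equation}
The last integral converges as $k_0\to0$. The constant $b_n$ is optimal: equality is approached as $G/G_0\to0$, with $|\bar\chi|/\sqrt{G_0}$ at the maximum of $g_1$.

For $n=1$, $g_1(m)=\sqrt2\,D(m/\sqrt2)$, where $D$ is Dawson's integral. Its maximum is $0.541$, so $b_1\simeq0.585$. For $n\ge2$, \eqref{eq:riccati} gives $g_1=m/(m^2+n-1)$ at the maximum, so $b_n\le1/[4(n-1)]$.

\paragraph{The infrared logarithm.}
Consider the modes $k_0\ll k\ll1$, which were outside the horizon at the onset and dominate the result of \cite{WY}. At $r=1/k$ we have $G\simeq\cP_0L$ and $S=\cP_0N_k$, where $L=\ln(k/k_0)$ and $N_k=\ln(1/k)+O(1)$. Up to that constant, $N_k$ is the number of e-folds from horizon exit to the onset. The ceiling \eqref{eq:ceiling} becomes
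\begin{equation}\label{eq:ceiling2}
\cP_\zeta(k)\lesssim\frac{b_n}{N_k}\frac{f^2}{\Delta^2}
\end{equation}
for every $k_0$ and $\bar\chi$. For $n=1$ and $\bar\chi=0$ the spectrum itself is
\begin{equation}
\cP_\zeta(k)\simeq\frac{f^2}{\Delta^2}\,\frac{\arcsin[L/(L+N_k)]}{\sqrt{N_k(N_k+2L)}} .
\end{equation}
This is proportional to $L$ for $L\ll N_k$, like \eqref{eq:oneloop}. It peaks at $L\simeq2N_k$ and then \emph{decreases} as $L^{-1/2}$. Very long modes displace the field from the hilltop, and the transition time then becomes less sensitive to the shorter ones.

\subsection{Gravitational waves}

Once the transition is complete, $\rms(\zeta)$ is of order $f$. Equation \eqref{eq:main} then gives
\begin{equation}
\frac{\rms(h)}{\rms(\zeta)}\le C(1+T)\,\varepsilon^\theta .
\end{equation}
The suppression of tensor modes found at one loop in \cite{WY} therefore survives the nonlinear stage, including the waves sourced during inflation by walls, strings and monopoles. The sizeable wall signal of \cite{AY} arises in a different regime, in which the transition is much faster than the expansion.

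\section{Range of validity}\label{sec:valid}

Ref.~\cite{WY} estimated higher orders by a geometric series in the ratio of the one-loop term to the inflaton spectrum, and obtained $\lambda>2\times10^{-7}$ at $M=2$ from its convergence. That ratio plays no role here. The parameter that reaches unity is $z$, and the dependence on it has been summed. The remaining expansions are in $fT$ and $\varepsilon$. A spectator contribution larger than the inflaton spectrum may conflict with observations, but it is still calculable.

For one field with a quartic potential and $\bar\chi=0$, \eqref{eq:var} reads
\begin{equation}
\rms(\zeta)=\frac{\pi\,(\Delta+3)}{24\sqrt2}\,\frac{v^2}{M_p^2}.
\end{equation}
At fixed $M$ this depends only on the symmetry-breaking scale. For $M=2$ the variance equals the observed amplitude $2.1\times10^{-9}$ at $v\simeq0.011M_p$, where $f$ is only $4\times10^{-5}$.

The status of our results is as follows. Equations \eqref{eq:linear}, \eqref{eq:main} and \eqref{eq:final} are proved for the classical field equation with random data, with gravity treated as in \eqref{eq:zeta}. Equations \eqref{eq:var} and \eqref{eq:ceiling} are exact properties of the limit \eqref{eq:log}. The link to the quantum theory is the order-by-order argument of section \ref{sec:secular}, and we have not proved a nonperturbative quantum error bound.

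The constant in \eqref{eq:main} has not been evaluated and depends on $U$ and on the initial state, including its cutoffs. We do not claim that the exponent \eqref{eq:theta} is optimal. We have also left out any direct effect of the sector that triggers the transition, and the evolution of defects after inflation.

\section{Conclusions}\label{sec:concl}

Loops of a tachyonic spectator grow as powers of the scale factor, and the two-loop term overtakes the one-loop term before the field leaves the unstable region. We have summed the leading terms of all orders, for any mass, and obtained the single function \eqref{eq:sum}. For classical evolution of Gaussian data we have proved that it remains valid through and after the transition, with gradients and defects contributing only a power of the coupling.

The final curvature perturbation is set by the released energy fraction divided by the growth rate. Its variance and its power on each scale have sharp ceilings, and the infrared logarithm of the one-loop result ultimately suppresses the spectrum. The conclusion of \cite{WY} that such a transition can rival the inflaton fluctuations is confirmed, with an amplitude that no longer depends on where the growth is cut off. It would be useful to find the leading correction from the defects, and to extend the estimates to the nonlinear Einstein equations, where they would apply to the waterfall of hybrid inflation.

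\appendix

\section{Constraint equations}\label{app:eq}

Define $j_i=\dot\sigma\cdot\partial_i\sigma$ and $T_{ij}=A_{ij}+(\frac12|\dot\sigma|^2-\frac12A_{kk}-V)\delta_{ij}$. Equation \eqref{eq:kg} implies
\begin{equation}\label{eq:cons}
\partial_t(a^3\rho)=a^3\big(a^{-2}\partial_ij_i-T_{ii}\big),\qquad \partial_t(a^3j_i)=a^3\partial_jT_{ij}.
\end{equation}
When we differentiate $E=\frac3{4\pi}\int d^3y\,a^3(\rho-y_ij_i)$, the volume terms cancel. Including the motion of the boundary, the surface term is $-3$ times the average of $\rho+T_{rr}-2j_r/a=|\dot\sigma-\partial_r\sigma/a|^2$. This is \eqref{eq:mono}.

For the metric we take
\begin{equation}
ds^2=-(1+2\alpha)dt^2+2\partial_iB\,dx^idt+a^2(\delta_{ij}+h_{ij})dx^idx^j ,
\end{equation}
since vector modes decouple at linear order. Let $\partial_iq$ be the longitudinal part of $j_i$, and let $\delta K=-3\alpha-a^{-2}\nabla^2B$ be the perturbation of the expansion rate. The inflaton terms in the constraints are suppressed by slow roll. For $\bk\ne0$, the two constraints and the inflaton equation are
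\begin{equation}
\delta K=\frac\rho{2M_p^2},\qquad \alpha=\frac q{2M_p^2},\qquad \cD\,\delta\phi=\dot\phi\,(\dot\alpha+3\alpha-\delta K).
\end{equation}
The second equation in \eqref{eq:cons} gives $\dot q+3q=\hat k_i\hat k_jT_{ij}$. Hence
\begin{equation}
2M_p^2\,\cD\zeta=\rho-\hat k_i\hat k_jT_{ij}=2V+P_{ij}A_{ij}.
\end{equation}
The tensor equation in \eqref{eq:master} is the transverse traceless part of the Einstein equations.

\section{Error estimates for the nonlinear evolution}\label{app:proof}

Here we prove \eqref{eq:main}. We fix a point $\bx$ and use the relative coordinate $\mathbf y$. Until the final averaging, constants depend only on $U$ and $n$.

\paragraph{A linear estimate.}
Let $\Omega_t$ be the ball $|\mathbf y|\le1+e^{-t}$, for $t\ge0$. Its boundary moves inward at the speed of light. Its radius stays between $1$ and $2$, so the Sobolev inequalities hold on it with uniform constants. For an integer $m\ge2$ put
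\begin{equation}
\|w\|_t=\|w\|_{H^m(\Omega_t)}+\|\dot w\|_{H^m(\Omega_t)}+\|e^{-t}\nabla w\|_{H^m(\Omega_t)} .
\end{equation}
This norm controls the suprema of $w$, $\dot w$ and $e^{-t}\nabla w$.

Suppose that $(\cD-M^2)w=F$, and set $u=e^{-\Delta t}w$. Then
\begin{equation}
\ddot u+(3+2\Delta)\dot u-e^{-2t}\nabla^2u=e^{-\Delta t}F .
\end{equation}
Let $Q^2=\int_{\Omega_t}(|\dot u|^2+e^{-2t}|\nabla u|^2)$. In the derivative of $Q^2$, the boundary integrand is
\begin{equation}
-e^{-t}\big(|\dot u|^2+e^{-2t}|\nabla u|^2-2e^{-t}\dot u\cdot\partial_ru\big)\le0 .
\end{equation}
It follows that
\begin{equation}\label{eq:Q}
\dot Q\le-Q+e^{-\Delta t}\|F\|_{L^2},\qquad \frac d{dt}\|u\|_{L^2}\le Q .
\end{equation}
Adding these, and doing the same for the spatial derivatives of $u$, gives for $t\ge t_0\ge0$
\begin{equation}\label{eq:duhamel}
e^{-\Delta t}\|w\|_t\le Ce^{-\Delta t_0}\|w\|_{t_0}+C\int_{t_0}^tdt'\,e^{-\Delta t'}\|F\|_{H^m(\Omega_{t'})} .
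\end{equation}

If $-M^2$ is replaced by a constant nonnegative mass matrix, \eqref{eq:duhamel} holds with $\Delta=0$. A zero eigenvalue is covered by the argument just given. For a positive eigenvalue we add the mass term to $Q^2$. Then $Q$ controls the whole norm and $\dot Q\le\|F\|_{L^2}$.

\paragraph{The linear stage.}
Define
\begin{equation}
R=1+\|\sigma(0)\|_{H^6(|\mathbf y|\le3)}+\|\dot\sigma(0)\|_{H^5(|\mathbf y|\le3)} ,
\end{equation}
which has finite moments of all orders because the data are smooth and Gaussian. Let $\varphi$ be the free solution with these data, and take $m=5$. By \eqref{eq:Q} with $F=0$, $Q$ and its higher-derivative versions are at most $CRe^{-t}$. Since $H^5\subset C^3$, we have on the unit ball
\begin{equation}\label{eq:free}
\|\chi\|_{C^3}\le CR,\qquad \|e^{-\Delta t}\varphi-\chi\|_{C^3}+\|e^{-\Delta t}\dot\varphi-\Delta\chi\|_{C^3}\le CRe^{-t}.
\end{equation}
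Now set
\begin{equation}
\delta=\varepsilon^{2/(1+2\Delta)},\qquad t_1=\ln(1/\delta),\qquad \mu=\frac{\delta R^3}{|\chi(\bx)|},
\end{equation}
so that $\varepsilon e^{\Delta t_1}=\delta^{1/2}$. We take $\delta\le1/2$, and call $\bx$ \emph{regular} if $\mu\le\mu_0$, where $\mu_0$ is a sufficiently small constant. By \eqref{eq:free}, $\delta R^2\le C\mu$. At a regular point $e^{\Delta(t_1-\tau)}=\delta^{1/2}|\chi(\bx)|$ is therefore small, and $t_1<\tau$.

The field $s$ satisfies $(\cD-M^2)s=F$, with $\|F\|_{H^5}\le C\|s\|_t^3$ as long as $\|s\|_t\le1$. At a regular point, \eqref{eq:duhamel} and continuity in time give
\begin{equation}\label{eq:stage1}
\|s\|_t\le C\varepsilon e^{\Delta t}R,\qquad \|s-\varepsilon\varphi\|_t\le C(\varepsilon e^{\Delta t}R)^3\qquad(0\le t\le t_1).
\end{equation}

\paragraph{The transition.}
Let $\bar s(t)=\hat\chi(\bx)\,\Sigma(t-\tau(\bx))$. For fixed $\bx$ this is an exact homogeneous solution. Put $w=s-\bar s$.

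The operator $\cD$ keeps its form in the coordinates $(t-t_1,\mathbf y/\delta)$. From here on we use the norm with $m=2$ in these coordinates, whose domain is $|\mathbf y|\le\delta+e^{-t}$. At $t=t_1$, each rescaled derivative brings a factor $\delta$, and $\chi$ varies over the domain by at most $C\delta R$. Equations \eqref{eq:orbit}, \eqref{eq:free} and \eqref{eq:stage1} thus give
\begin{equation}
\|w\|_{t_1}\le C\delta^{3/2}R^3=C\mu\,e^{\Delta(t_1-\tau)} .
\end{equation}
While $\|w\|_t\le1$, we have $\cD w+U''(\bar s)w=\mathcal N$ with $\|\mathcal N\|_{H^2}\le C\|w\|_t^2$.

For $t\le\tau$, $U''(\bar s)=-M^2+O(e^{2\Delta(t-\tau)})$. By \eqref{eq:duhamel}, the quantity $X=e^{-\Delta(t-\tau)}\|w\|_t$ obeys
\begin{equation}
X(t)\le C\mu+C\int_{t_1}^tdt'\left[e^{2\Delta(t'-\tau)}X+e^{\Delta(t'-\tau)}X^2\right].
\end{equation}
Both weights have bounded integrals up to $\tau$. Gronwall's inequality and continuity give $X\le C\mu$ if $\mu_0$ is small.

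For $t\ge\tau$, $U''(\bar s)=U''(\hat\chi)+O(e^{-\beta(t-\tau)})$, and the matrix $U''(\hat\chi)$ is nonnegative. The second form of \eqref{eq:duhamel} gives
\begin{equation}
\|w\|_t\le C\mu+C\int_\tau^tdt'\left[e^{-\beta(t'-\tau)}\|w\|_{t'}+\|w\|_{t'}^2\right].
\end{equation}
Since $\mu\ln(1/\mu)$ is small, the same argument applies up to $t_2=\tau+\beta^{-1}\ln(1/\mu)$. Altogether,
\begin{equation}\label{eq:stage2}
\|w\|_t\le C\mu\min\big(1,e^{\Delta(t-\tau)}\big)\qquad(t_1\le t\le t_2).
\end{equation}

\paragraph{Late times.}
At $t_2$, $(\bar s,\dot{\bar s})$ is within $C\mu$ of the vacuum $(\hat\chi,0)$. With \eqref{eq:stage2}, this gives $\rho\le Cv^2\mu^2$ throughout the domain. For small $\mu_0$ we have $2e^{-t_2}\le\delta$, so the domain contains $|\mathbf y|\le3e^{-t_2}$. Hence $E(t_2,\bx')\le Cv^2\mu^2$ whenever $|\bx'-\bx|\le2e^{-t_2}$. Equations \eqref{eq:mono} and \eqref{eq:cover} then imply
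\begin{equation}\label{eq:stage3}
[\rho]_t(\bx)\le Cv^2\mu^2\qquad(t\ge t_2).
\end{equation}

\paragraph{The accumulated error.}
Define
\begin{equation}
\mathcal E(\bx)=\int_0^Tdt\,\Big[\,|U(s)-U(\bar s)|+e^{-2t}|\nabla s|^2\Big]_t .
\end{equation}
At a regular point there are three contributions.
\begin{itemize}
\item For $t\le t_1$, \eqref{eq:stage1} bounds the integrand by $C\varepsilon^2e^{2\Delta t}R^2$. Its integral is at most $C\delta R^2\le C\mu$.
\item For $t_1\le t\le t_2$, the integrand is at most $C(|U'(\bar s)|\,\|w\|_t+\|w\|_t^2)$. The function $|U'(\Sigma)|$ is integrable over all time, so \eqref{eq:stage2} gives $C\mu$.
\item For $t\ge t_2$, the integrand is at most $C\mu^2$, by \eqref{eq:stage3} and the decay of $U(\Sigma)$.
\end{itemize}
At any point, regular or not, $\rho(0)\le Cv^2R^4$ on $|\mathbf y|\le3$. Equations \eqref{eq:mono} and \eqref{eq:cover} give $[\rho]_t\le Cv^2R^4$ for all $t$. Also $U(\bar s)\le U_0$, so $\mathcal E\le CTR^4$. Combining the two cases, for every $0<\gamma\le1$,
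\begin{equation}
\mathcal E\le C(1+T)R^4\min(\mu,1)\le C(1+T)\,\delta^\gamma R^{4+3\gamma}|\chi|^{-\gamma}.
\end{equation}

The Gaussian vector $\chi(\bx)$ has a bounded density, so $\langle|\chi|^{-p}\rangle$ is finite for $0<p<n$. By H\"older's inequality, the right side has a finite second moment if $2\gamma<n$. Choosing $\gamma=\theta(1+2\Delta)/2$, which \eqref{eq:theta} permits, we obtain
\begin{equation}
\langle\mathcal E^2\rangle^{1/2}\le C(1+T)\,\varepsilon^\theta .
\end{equation}

The matrix $\int_0^Tdt\,[A_{ij}]_t$ is nonnegative, so its Frobenius norm is bounded by its trace, which is at most $v^2\mathcal E$. We now use \eqref{eq:zeta}, \eqref{eq:proj} and $f=v^2U_0/(3M_p^2)$. Up to an error whose $\rms$ is at most $Cf(1+T)\varepsilon^\theta$, the tensor $h_{ij}$ vanishes and $\zeta$ equals
\begin{equation}
\frac f{U_0}\int_0^Tdt\,U(\Sigma(t-\tau))=f\big[T-\Phi(T-\tau)+\Phi(-\tau)\big].
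\end{equation}
The first term is constant in space. For the last, $0\le\Phi(-\tau)\le C\varepsilon^2|\chi|^2$, and this is absorbed in the error because $\theta<2$. This proves \eqref{eq:main}.

\end{document}
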